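\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MAIN}{Theorem~\ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\td{\operatorname{td}}
\newcommand\abs[1]{\lvert#1\rvert}
\begin{document}
\title{Obstructions for tree-depth have single-exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The \emph{tree-depth} $\td(G)$ of a graph $G$ is the least height of a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors.
  An \emph{obstruction} for tree-depth $d$ is a graph of tree-depth larger than $d$ whose proper induced subgraphs all have tree-depth at most $d$.
  We prove that every graph $G$ with at least $169^{\td(G)}$ vertices has a vertex $v$ with $\td(G\setminus v)=\td(G)$.
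  Consequently, every obstruction for tree-depth $d$ has fewer than $169^{d+1}$ vertices.
  The previous bound was $d^{O(d)}$.
  Our bound is optimal up to the base of the exponential, and it proves the asymptotic form of a conjecture of Dvo\v{r}\'ak, Giannopoulou, and Thilikos.
  It also shows that the number of obstructions is $2^{2^{\Theta(d)}}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The \emph{height} of a rooted forest is the largest number of vertices on a path from a root to a leaf.
An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ such that one end of each edge of $G$ is an ancestor of the other.
The \emph{tree-depth} $\td(G)$ is the least height of an elimination forest of $G$.
We refer to the book of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO2012} for its role in the theory of sparse graphs.

For an integer $d\ge0$, a graph $G$ is an \emph{obstruction} for tree-depth $d$ if $\td(G)>d$ and $\td(G\setminus v)\le d$ for every vertex $v$.
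Every excluded minor and every minimal forbidden subgraph for the class of graphs of tree-depth at most $d$ is an obstruction in this sense.

How large can an obstruction be?
The path on $2^d$ vertices is an obstruction, and Dvo\v{r}\'ak, Giannopoulou, and Thilikos~\cite{DGT2012} conjectured that no obstruction has more vertices.
To our knowledge, it has been open whether any bound of the form $2^{O(d)}$ holds, even for excluded minors.
We obtain such a bound from the following chain theorem.

\begin{MAIN}
  Every graph $G$ with at least $169^{\td(G)}$ vertices has a vertex $v$ such that $\td(G\setminus v)=\td(G)$.
\end{MAIN}

In Section~\ref{sec:obs} we deduce the following.
\begin{itemize}
  \item Every obstruction for tree-depth $d$ has fewer than $169^{d+1}$ vertices. So the largest one has $2^{\Theta(d)}$ vertices.
  \item The number of obstructions for tree-depth $d$ is $2^{2^{\Theta(d)}}$.
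\end{itemize}
Both statements also hold for excluded minors and for minimal forbidden subgraphs.
This determines the order of the exponent. We do not prove the exact conjectured value $2^d$.

Let us recall the earlier bounds.
That there are finitely many obstructions for each $d$ follows from a theorem of Ding~\cite{Ding1992} on well-quasi-ordering.
Dvo\v{r}\'ak, Giannopoulou, and Thilikos determined the obstructions that are trees and proved a doubly exponential bound in general.
\begin{theorem}[Dvo\v{r}\'ak, Giannopoulou, and Thilikos~\cite{DGT2012}]\label{thm:dgt}
  Let $d\ge1$. Every obstruction for tree-depth $d$ has at most $2^{2^{d-1}}$ vertices.
  Up to isomorphism, exactly $\frac12\, 2^{2^{d-1}-d}\bigl(1+2^{2^{d-1}-d}\bigr)$ trees are excluded minors for the class of graphs of tree-depth at most $d$.
\end{theorem}
Further families of obstructions were studied by Barrus and Sinkovic~\cite{BS2016}.
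The best previous upper bound that we know of comes from work on dynamic algorithms.
\begin{theorem}[Chen et al.~\cite{CCD2021}]\label{thm:chen}
  Every obstruction for tree-depth $d$ has at most $d^{O(d)}$ vertices.
\end{theorem}
The proof of Theorem~\ref{thm:chen} prunes an elimination forest so that each vertex keeps a number of children polynomial in $d$.
This loses a polynomial factor at each of the levels. We lose only a constant factor.

Our method comes from Oum's treatment of excluded pivot-minors for rank-width \cite[Section~7]{Oum2023}, which builds on \cite{GGRW2003,Oum2005}.
There, a bound on the small sides of cuts of rank less than $m$ is turned into a bound, about six times as large, for cuts of rank $m$.
The reason is that a much larger side could not be divided into three parts of smaller cut-rank.
It would be \emph{titanic} in the sense of Robertson and Seymour~\cite{RS1991}, and a decomposition of a smaller graph could then be rearranged around it to give a decomposition of the whole graph.
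Titanic sets were recently used by Korhonen and Oum~\cite{KO2026} to compute branch-width.

Two things change for tree-depth.
First, a small cut of an obstruction may have two large sides, as a path shows.
So we apply induction not to the number $\abs{N(A)}$ of neighbors of a set $A$, but to $\abs{N(A)}+2\td(G[A])$.
Second, it is not enough to move $A$ to one place in an elimination forest, because there must be room for $\td(G[A])$ more levels below that place.
We create this room as follows.
The induction forces a large set $A$ to have many components.
By applying the titanic property to three groups of components separately, we show that a suitable path of the forest contains at least $3/2$ times as many vertices of $A$ as there are neighbors of $A$ off the path.
Exchanging the former for the latter shortens the path, and the saving pays for the missing levels.

The paper is arranged as follows.
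Section~\ref{sec:prelim} collects simple facts on elimination forests.
Section~\ref{sec:exchange} describes the exchange.
Section~\ref{sec:main} finds a set to which the exchange applies and proves the main theorem.
Section~\ref{sec:obs} gives the applications to obstructions.
Theorem~\ref{thm:main} uses none of the theorems quoted above.

\section{Preliminaries: Spines and Branches}\label{sec:prelim}
Graphs are finite and simple.
For a set $A$ of vertices of a graph $G$, let $N_G(A)$ be the set of vertices outside $A$ that have a neighbor in $A$.
When $G$ is clear, we write $N(A)$ for $N_G(A)$ and $\td(A)$ for $\td(G[A])$, where $\td(\emptyset)=0$.
A \emph{component of $A$} is the vertex set of a component of $G[A]$.

We use the following standard facts; see~\cite[Chapter~6]{NO2012}.
Tree-depth does not increase when we take subgraphs or minors, and deleting a vertex decreases it by at most $1$.
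Every nonempty connected graph has a vertex whose deletion decreases the tree-depth, namely the root of an optimal elimination forest.
A path on $n$ vertices has tree-depth $\lceil\log_2(n+1)\rceil$.

Let $F$ be a rooted forest.
For a vertex $x$, let $F_x$ be the set consisting of $x$ and its descendants.
A \emph{spine} of $F$ is a sequence $x_1,\ldots,x_m$, with $m\ge0$, in which $x_1$ is a root and each $x_{i+1}$ is a child of $x_i$.
Given a spine, we write $X_i=\{x_1,\ldots,x_i\}$ and $X=X_m$.
A \emph{branch} is the vertex set of a component of $F\setminus X$.
Each branch is a set $F_y$ such that the proper ancestors of $y$ form $X_i$ for some $0\le i\le m$, and we call $i$ its \emph{level}.
Let $Z_i$ be the union of the branches of level $i$.

\begin{lemma}\label{lem:branch}
  Let $F$ be an elimination forest of a graph $H$ of height at most $d$, with a spine $x_1,\ldots,x_m$.
  \begin{enumerate}[(i)]
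    \item If $Y$ is a branch of level $i$, then $N_H(Y)\subseteq X_i$.
    \item If $0\le i<m$, then $N_H(F_{x_{i+1}})\subseteq X_i$, and $F_{x_{i+1}}$ is disjoint from $Z_0\cup\cdots\cup Z_i$.
    \item If $0\le i\le m$, then $\td(Z_i)\le d-i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For every vertex $y$, each vertex of $N_H(F_y)$ is a proper ancestor of $y$.
  This gives the inclusions in (i) and (ii).
  A branch meeting $F_{x_{i+1}}$ has level at least $i+1$, which completes (ii).
  Every vertex of $Z_i$ has $i$ ancestors in $X$, so $F[Z_i]$ is an elimination forest of $H[Z_i]$ of height at most $d-i$.
\end{proof}

\begin{lemma}\label{lem:central}
  Let $F$ be a rooted forest and let $B\subseteq V(F)$.
  Then $F$ has a spine $x_1,\ldots,x_m$ such that
  \begin{enumerate}[(i)]
    \item $\abs{B\cap F_{x_i}}>\abs{B}/2$ for all $1\le i\le m$,
    \item $\abs{B\cap Y}\le\abs{B}/2$ for every branch $Y$, and
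    \item $\abs{B\cap Z_m}\ge\abs{B}/2-1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take a longest spine satisfying (i).
  A branch of level $m$ satisfies (ii), because otherwise its root would extend the spine.
  A branch of smaller level satisfies (ii) because it is disjoint from $F_{x_m}$.
  Finally, $Z_m=V(F)$ if $m=0$, and $Z_m=F_{x_m}-\{x_m\}$ otherwise. This gives (iii).
\end{proof}

The next lemma will be applied once to components and once to branches.
\begin{lemma}\label{lem:split}
  Let $r$ be a positive integer, and consider finitely many items with nonnegative values of sum $s$.
  After setting aside at most $r-1$ items, we can divide the others into $r$ classes, possibly empty, each of total value at most $s/r$.
\end{lemma}
\begin{proof}
  Put items into the first class until the next item would raise its total above $s/r$, and set that item aside.
  Fill the following classes in the same way.
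  If the items run out before $r-1$ of them have been set aside, then we are done.
  Otherwise the first $r-1$ classes and the items set aside have total value more than $(r-1)s/r$, or $r=1$.
  So the remaining items can form the last class.
\end{proof}

\section{Exchanging a set for its neighbors}\label{sec:exchange}
In this section we rebuild an elimination forest so that all neighbors of a given set $A$ lie on one spine and $A$ lies below them.
The operation resembles the shifting of tree-decompositions used by Bellenbaum and Diestel~\cite{BD2002}.
Note that the original forest need not contain all of $A$.

\begin{proposition}\label{prop:exchange}
  Let $G$ be a graph, let $K\subseteq A\subseteq V(G)$, and let $S=N(A)$.
  Let $F$ be an elimination forest of $G\setminus K$ of height at most $d$, with a spine $x_1,\ldots,x_m$.
  For $0\le i\le m$, let
  \[
    a_i=\abs{A\cap X_i}\quad\text{and}\quad c_i=\abs{S\cap(Z_0\cup\cdots\cup Z_i)}.
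  \]
  If $c_i\le a_i$ for all $0\le i\le m$ and
  \[
    m-a_m+c_m+\td(A)\le d,
  \]
  then $\td(G)\le d$.
\end{proposition}
\begin{proof}
  For $0\le i\le m$, let
  \[
    P_i=(X_i-A)\cup\bigl(S\cap(Z_0\cup\cdots\cup Z_i)\bigr)
    \quad\text{and}\quad
    R_i=Z_i-(A\cup S).
  \]
  Then $P_0\subseteq P_1\subseteq\cdots\subseteq P_m$ and $\abs{P_i}=i-a_i+c_i\le i$.
  Moreover $S\subseteq P_m$, and the sets $P_m,A,R_0,\ldots,R_m$ partition $V(G)$.

  We claim that $N(R_i)\subseteq P_i$.
  A vertex of $R_i$ is not in $A\cup S$, so it has no neighbor in $A$, and in particular none in $K$.
  By Lemma~\ref{lem:branch}(i), all its neighbors are in $(X_i\cup Z_i)-A$, which is a subset of $P_i\cup R_i$.
  This proves the claim.

  Arrange $P_m$ in a rooted path in which each $P_i$ is an initial segment.
  For each $i$, take an optimal elimination forest of $G[R_i]$ and make its roots children of the last vertex of $P_i$.
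  Likewise, attach an optimal elimination forest of $G[A]$ to the last vertex of $P_m$.
  Whenever the segment in question is empty, the roots remain roots.

  Since $N(R_i)\subseteq P_i$ and $N(A)\subseteq P_m$, the result is an elimination forest of $G$.
  By Lemma~\ref{lem:branch}(iii), we have $\abs{P_i}+\td(R_i)\le i+(d-i)=d$.
  By assumption, $\abs{P_m}+\td(A)\le d$.
  So the new forest has height at most $d$.
\end{proof}

\section{Deleting a component of a robust set}\label{sec:main}
We can now turn to the main result.

\begin{theorem}\label{thm:main}
  Every graph $G$ with at least $169^{\td(G)}$ vertices has a vertex $v$ such that $\td(G\setminus v)=\td(G)$.
\end{theorem}

The \emph{weight} of a set $A$ of vertices of $G$ is
\[
  w(A)=\abs{N(A)}+2\td(A).
\]
For a positive integer $t$, we say that $A$ is \emph{$t$-robust} if every subset $W$ of $A$ with $w(W)<w(A)$ has fewer than $t$ vertices.
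Large robust sets take the place of titanic sets.

\begin{lemma}\label{lem:robust}
  Let $A$ be a $t$-robust set.
  \begin{enumerate}[(i)]
    \item If $W\subseteq A$ and $\abs{W}\ge t$, then $\abs{N(W)}\ge\abs{N(A)}$.
    \item Every component of $A$ has at most $t$ vertices.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), we have $w(W)\ge w(A)$ and $\td(W)\le\td(A)$.

  For (ii), let $K$ be a component of $A$.
  Choose $r\in K$ with $\td(K-\{r\})\le\td(K)-1$.
  Since $N(K-\{r\})\subseteq N(A)\cup\{r\}$, we have $w(K-\{r\})\le w(A)+1-2<w(A)$.
  Hence $\abs{K}-1<t$.
\end{proof}

The following proposition is the main step.
\begin{proposition}\label{prop:delete}
  Let $A$ be a $t$-robust set in a graph $G$ such that $\abs{A}\ge13t$ and $t\ge2\abs{N(A)}$.
  Then $\td(G\setminus K)=\td(G)$ for every component $K$ of $A$.
\end{proposition}
\begin{proof}
  Let $S=N(A)$, $B=A-K$, and $d=\td(G\setminus K)$.
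  It suffices to show that $\td(G)\le d$.
  By Lemma~\ref{lem:robust}(ii),
  \begin{equation}\label{eq:large}
    \abs{B}\ge12t.
  \end{equation}
  There is no edge between $B$ and $K$.
  So a subset of $B$ has the same neighbors in $G$ as in $G\setminus K$, and they all belong to $B\cup S$.

  Let $F$ be an elimination forest of $G\setminus K$ of height $d$, and let $x_1,\ldots,x_m$ be a spine given by Lemma~\ref{lem:central} for $B$.
  Define $a_i$ and $c_i$ as in Proposition~\ref{prop:exchange}, and let
  \[
    a=a_m=\abs{B\cap X}\quad\text{and}\quad c=c_m=\abs{S-X}.
  \]
  We verify the hypotheses of Proposition~\ref{prop:exchange} in three steps.

  \medskip
  (1) \emph{We have $c_i\le a_i$ for all $0\le i<m$.}

  Let $W=B\cap F_{x_{i+1}}$.
  By Lemma~\ref{lem:central}(i) and \eqref{eq:large}, we have $\abs{W}\ge t$.
  By Lemma~\ref{lem:branch}(ii), every vertex of $N(W)\cap B$ is in $X_i$, and no vertex of $N(W)\cap S$ is in $Z_0\cup\cdots\cup Z_i$.
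  Lemma~\ref{lem:robust}(i) now gives
  \[
    \abs{S}\le\abs{N(W)}\le a_i+\abs{S}-c_i,
  \]
  which proves (1).

  \medskip
  For the other two steps we divide $B$ into groups.
  Give each component of $B$ a value equal to its number of vertices in $X$, and apply Lemma~\ref{lem:split} with $r=3$.
  We obtain a partition $(B_0,B_1,B_2,B_3)$ of $B$ into unions of components such that $B_0$ consists of at most two components and $\abs{B_\ell\cap X}\le a/3$ for $\ell\in\{1,2,3\}$.
  By Lemma~\ref{lem:robust}(ii), we have $\abs{B_0}\le2t$.

  Let $U$ be a union of branches and let $\ell\in\{1,2,3\}$.
  Every neighbor of a vertex of $B_\ell\cap U$ is in $U\cup X$ by Lemma~\ref{lem:branch}(i).
  It is also in $B_\ell\cup S$, because $B_\ell$ is a union of components of $A$.
  Therefore $N(B_\ell\cap U)\subseteq(B_\ell\cap X)\cup(S\cap X)\cup(S\cap U)$, and so
  \begin{equation}\label{eq:group}
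    \abs{N(B_\ell\cap U)}\le\frac a3+\abs{S}-c+\abs{S\cap U}.
  \end{equation}

  \medskip
  (2) \emph{We have $c\le2a/3$.}

  Suppose not. Then $a/3<c/2$, and in particular $a<3\abs{S}/2\le t$.
  Call a union $U$ of branches \emph{light} if $\abs{S\cap U}\le c/2$.
  If $U$ is light, then $\abs{N(B_\ell\cap U)}<\abs{S}$ by \eqref{eq:group}, and so $\abs{B_\ell\cap U}<t$ by Lemma~\ref{lem:robust}(i).
  Thus every light set contains fewer than $3t$ vertices of $B-B_0$.

  First assume that some branch $Y$ is not light.
  The branches together contain exactly $c$ vertices of $S$, so the union of all other branches is light.
  By Lemma~\ref{lem:central}(ii),
  \[
    \abs{B}<\abs{B_0}+\abs{B\cap X}+\abs{B\cap Y}+3t\le2t+t+\frac{\abs{B}}2+3t.
  \]
  Then $\abs{B}<12t$, contrary to \eqref{eq:large}.

  So every branch is light.
  Give each branch a value equal to its number of vertices in $S$, and apply Lemma~\ref{lem:split} with $r=2$.
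  The two classes give two light sets, and the branch set aside, if there is one, is a third.
  These sets cover $V(F)-X$, and hence
  \[
    \abs{B}<\abs{B_0}+\abs{B\cap X}+3\cdot3t\le12t,
  \]
  again contrary to \eqref{eq:large}. This proves (2).

  \medskip
  (3) \emph{We have $\td(A)\le d-m+a/6$.}

  By Lemma~\ref{lem:central}(iii) and \eqref{eq:large}, the set $Z_m$ contains at least $6t-1-2t\ge3t$ vertices of $B-B_0$.
  So for some $\ell\in\{1,2,3\}$, the set $W=B_\ell\cap Z_m$ has at least $t$ vertices.
  We have $\abs{N(W)}\le\abs{S}+a/3$ by \eqref{eq:group}, and $\td(W)\le d-m$ by Lemma~\ref{lem:branch}(iii).
  Since $A$ is $t$-robust,
  \[
    \abs{S}+2\td(A)=w(A)\le w(W)\le\abs{S}+\frac a3+2(d-m).
  \]
  This proves (3).

  \medskip
  By (1) and (2), we have $c_i\le a_i$ for all $0\le i\le m$.
  By (2) and (3),
  \[
    m-a+c+\td(A)\le\Bigl(m-\frac a3\Bigr)+\Bigl(d-m+\frac a6\Bigr)\le d.
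  \]
  Proposition~\ref{prop:exchange} implies that $\td(G)\le d$.
\end{proof}

It remains to find a large robust set. A set of least weight among those that are too large for their weight will do.
\begin{proposition}\label{prop:bootstrap}
  If a graph $G$ has a set $A$ of vertices with $\abs{A}\ge13^{w(A)}$, then $G$ has a vertex $v$ such that $\td(G\setminus v)=\td(G)$.
\end{proposition}
\begin{proof}
  Choose such a set $A$ with $w(A)$ minimum.
  As $A$ is nonempty, we have $w(A)\ge\abs{N(A)}+2$.
  Let $t=13^{w(A)-1}$.
  Then $\abs{A}\ge13t$ and $t\ge13^{\abs{N(A)}+1}\ge2\abs{N(A)}$.
  By the choice of $A$, every set $W$ with $w(W)<w(A)$ satisfies $\abs{W}<13^{w(W)}\le t$.
  So $A$ is $t$-robust.

  Let $K$ be a component of $A$ and let $v\in K$.
  By Proposition~\ref{prop:delete},
  \[
    \td(G)=\td(G\setminus K)\le\td(G\setminus v)\le\td(G).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
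  The set $V(G)$ has weight $2\td(G)$ and has at least $13^{2\td(G)}$ vertices.
  Apply Proposition~\ref{prop:bootstrap}.
\end{proof}

\section{Obstructions for tree-depth $d$}\label{sec:obs}
Proposition~\ref{prop:bootstrap} bounds every set of vertices of an obstruction in terms of its weight.
This is the counterpart of the bounds on the rank connectivity of excluded pivot-minors in~\cite{Oum2023,Oum2005}.

\begin{theorem}\label{thm:size}
  Let $G$ be an obstruction for tree-depth $d$.
  Then $\abs{A}<13^{\abs{N(A)}+2\td(A)}$ for every $A\subseteq V(G)$.
  In particular, $\abs{V(G)}<169^{d+1}$.
\end{theorem}
\begin{proof}
  Deleting a vertex decreases the tree-depth by at most $1$, so $\td(G)=d+1$ and $\td(G\setminus v)=d$ for every vertex $v$.
  The first statement now follows from Proposition~\ref{prop:bootstrap}.
  For the second, take $A=V(G)$.
\end{proof}

\begin{corollary}\label{cor:growth}
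  Let $\mathcal O_d$ be the set of obstructions for tree-depth $d$, up to isomorphism.
  Then the largest member of $\mathcal O_d$ has $2^{\Theta(d)}$ vertices, and $\abs{\mathcal O_d}=2^{2^{\Theta(d)}}$.
  The same holds for the set of excluded minors, and for the set of minimal forbidden subgraphs, for the class of graphs of tree-depth at most $d$.
\end{corollary}
\begin{proof}
  Every excluded minor is a minimal forbidden subgraph, and every minimal forbidden subgraph is an obstruction.
  So it is enough to prove the upper bounds for obstructions and the lower bounds for excluded minors.

  Let $n=169^{d+1}$.
  There are at most $n2^{n^2}$ graphs with fewer than $n$ vertices, so both upper bounds follow from Theorem~\ref{thm:size}.
  The path on $2^d$ vertices has tree-depth $d+1$, and the components of its proper minors are paths on fewer than $2^d$ vertices.
  So it is an excluded minor.
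  The lower bound on the number of excluded minors is given by Theorem~\ref{thm:dgt}.
\end{proof}

Our last proposition concerns the remaining gap between the bases $2$ and $169$.
It converts edges of a minimal forbidden subgraph into vertices of a larger obstruction.

\begin{proposition}\label{prop:edges}
  Let $H$ be a graph such that $\td(H)=d+1$ and $\td(H\setminus e)\le d$ for every edge $e$.
  For every positive integer $m$, some obstruction for tree-depth $d+m$ has at least $(2^m-1)\abs{E(H)}$ vertices.
\end{proposition}
\begin{proof}
  For a nonempty graph $J$, let $J^+$ be obtained by adding, for each vertex $x$ of $J$, a clique of $m$ new vertices adjacent to $x$.
  We show by induction on $\abs{V(J)}$ that $\td(J^+)\ge\td(J)+m$.
  This is clear if $J$ has one vertex, and we may assume that $J$ is connected.
  Let $r$ be a vertex whose deletion decreases the tree-depth of $J^+$.
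  Then $J^+\setminus r$ contains $(J\setminus x)^+$ for some $x\in V(J)$, and so $\td(J^+)\ge1+\td(J\setminus x)+m\ge\td(J)+m$.

  Let $G$ be obtained from $H^+$ by subdividing each edge of $H$ exactly $2^m-1$ times.
  As $H^+$ is a minor of $G$, we have $\td(G)>d+m$.
  Hence some induced subgraph $G'$ of $G$ is an obstruction for tree-depth $d+m$.

  Let $u$ be a vertex subdividing an edge $e$, and let $F$ be an elimination forest of $H\setminus e$ of height at most $d$.
  Each component of $G\setminus(V(H)\cup\{u\})$ is a clique on $m$ vertices or a path on fewer than $2^m$ vertices, so it has tree-depth at most $m$.
  Its neighborhood in $G\setminus u$ is a single vertex of $H$ or the pair of ends of an edge of $H\setminus e$.
  Attaching each component below its lowest neighbor in $F$ shows that $\td(G\setminus u)\le d+m$.
  Therefore $G'$ contains all $(2^m-1)\abs{E(H)}$ subdividing vertices.
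\end{proof}

\section{Conclusions}
We have shown that the tree-depth of every graph is attained by an induced subgraph whose size is single-exponential in the tree-depth.
This lowers the bound on obstructions from $d^{O(d)}$ to $2^{O(d)}$ and determines the order of growth of both their size and their number.

The exact conjecture of Dvo\v{r}\'ak, Giannopoulou, and Thilikos remains open.
We have not optimized the constant $169$, but our induction pays a constant factor for each neighbor of a set as well as for each level, and we do not expect it to reach the base $2$.
By letting $m$ grow in Proposition~\ref{prop:edges}, one sees that the conjecture would force every minimal forbidden subgraph for tree-depth at most $d$ to have at most $2^d$ \emph{edges}.
Is this true?
A single example with more edges would disprove the conjecture.

It would also be interesting to know whether Proposition~\ref{prop:delete} has an analog for elimination distance to a minor-closed class, where the sets of depth zero can be large and connected.

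\end{document}
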